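\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Spinning Cosmic Strings, Transparency,\\ and Scattering at One Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Mazur's Reply \cite{Maz} to the Comment \cite{Sam} on his Letter \cite{Maz1}
leaves open how much of a spinning cosmic string a scattering experiment can
see. The Reply treats one infinitely thin string, of mass $m$ and spin $J$ per
unit length, as an Aharonov-Bohm flux tube \cite{Aha}. It finds that the cross
section can vanish only at the energies $E=\hbar n\alpha/4GJ$, where
$\alpha=1-4Gm$. We consider instead a stationary bundle of parallel strings,
thin or thick, without axial symmetry, and possibly containing handles and
closed timelike curves. We determine exactly when two bundles have the same
scattering amplitude at a single energy. This gives a necessary and sufficient
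condition for transparency, and shows that a nonsingular spinning string is
transparent at no energy. It also shows that three measurements determine the
whole metric, including any causality-violating region.

Put $\hbar=1$. By a {\it bundle} we mean a metric
\[
ds^2=-V^2(dt+A)^2+h+X^2dz^2 ,
\]
where $V,X>0$, the real one-form $A$, and the metric $h=\rho|d\zeta|^2$ live on
a connected Riemann surface $\Sigma$ with local coordinate $\zeta$. Outside a
compact set, $\Sigma$ is the region $r>R_0$ of a spinning cone,
\begin{equation}\label{ext}
V=X=1,\qquad A=4GJ\,d\varphi,\qquad h=dr^2+\alpha^2r^2d\varphi^2,\qquad\alpha>0,
\end{equation}
oriented by $dr\wedge d\varphi$. Inside we assume only that, for some $s>1$,
locally $0<\rho\in L^s$ and $V,X\in W^{2,s}$, and that $A$ is locally $W^{1,s}$
away from a finite set $Z=\{x_j\}$. Near $x_j$ we require
$A-4GJ_j\,d\arg\xi_j\in W^{1,s}$, where $\xi_j=\zeta-\zeta(x_j)$. A thin string
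of mass $m_j<1/4G$ has $\rho\sim|\xi_j|^{-8Gm_j}$, so any finite number of thin
strings is allowed, in vacuum or inside matter. The {\it ideal string} is the
bundle for which (\ref{ext}) holds for all $r>0$. It has $\Sigma=\mathbb C$ and
$\rho=|\zeta|^{2\alpha-2}$.

For a scalar particle of mass $\mu\ge0$ write the wave function as
$e^{-iEt+ik_zz}u/f$, where $f=\sqrt{VX}$, $E>0$, and
$k^2=E^2-k_z^2-\mu^2>0$. The Klein-Gordon equation becomes
\begin{equation}\label{KG}
(\nabla+iEA)^2u+\Omega u=0,\qquad
\Omega=\rho\left(\frac{E^2}{V^2}-\frac{k_z^2}{X^2}-\mu^2\right)-\frac{\Delta f}{f},
\end{equation}
with flat derivatives in $\zeta$. The density $\Omega\,d^2\zeta$ does not depend
on the coordinate. Equation (\ref{KG}) is elliptic whether or not there are
closed timelike curves. By a {\it solution} we always mean one for which $u$ and
$(\nabla+iEA)u$ are locally square integrable, also near $Z$.\footnote{On the
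ideal string this selects the regular Bessel functions. Other boundary
conditions on the axis \cite{Kay} are not considered.}

Let $\beta=4GJE$ and $\nu_l=|l+\beta|/\alpha$, and let $H_\nu$ be the outgoing
Hankel function. We shall see that for each integer $l$ exactly one solution on
$\Sigma$ has the exterior form
\begin{equation}\label{partial}
J_{\nu_l}(kr)e^{il\varphi}+\sum_nT_{nl}H_{\nu_n}(kr)e^{in\varphi}.
\end{equation}
The amplitude and cross section for a wave arriving from the direction
$\varphi'$ are then
\begin{gather}
S(\varphi,\varphi')=\frac1{2\pi}\sum_{n,l}e^{-i\pi(\nu_n+\nu_l)/2}
(\delta_{nl}+2T_{nl})\,e^{in\varphi-il\varphi'},\label{S}\\
\frac{d^2\sigma}{dz\,d\varphi}=\frac{2\pi}{\alpha k}\,|S|^2 .\nonumber
\end{gather}
The ideal string has $T=0$. Put $\vartheta=\varphi-\varphi'$ and
$\gamma=\beta-\lfloor\beta\rfloor$. Away from the classical directions
$\vartheta=\pm\pi/\alpha$, two geometric series give its known amplitude
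\cite{Th,DJ,dSJ},
\begin{equation}\label{S0}
S_0=\frac{e^{-i\lfloor\beta\rfloor\vartheta}}{2\pi}
\left[\frac{e^{-i\pi\gamma/\alpha}}{1-e^{i(\vartheta-\pi/\alpha)}}
-\frac{e^{i\pi\gamma/\alpha}}{1-e^{i(\vartheta+\pi/\alpha)}}\right].
\end{equation}
When $1/\alpha$ is an integer the two poles merge, and (\ref{S0}) gives the
cross section of \cite{Maz} up to its overall normalization.

Call two bundles {\it equivalent at} $(E,k_z)$ if their surfaces can be
identified by a biholomorphic map, equal to the identity for large $r$, in such
a way that
\begin{equation}\label{equiv}
\Omega_1=\Omega_2,\qquad E(A_2-A_1)=-ig^{-1}dg .
\end{equation}
Here $g$ is a continuous function of modulus one, defined away from
$Z_1\cup Z_2$ and equal to $1$ for large $r$. Call a bundle {\it transparent}
at $(E,k_z)$ if its cross section vanishes on some nonempty open set of pairs
$(\varphi,\varphi')$ away from the classical directions.

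\medskip
{\it Theorem 1. Two bundles with the same $m$ and $J$ have equal amplitudes at
$(E,k_z)$, on some nonempty open set of pairs $(\varphi,\varphi')$, if and only
if they are equivalent at $(E,k_z)$.}

\medskip
{\it Theorem 2. A bundle is transparent at $(E,k_z)$ if and only if $1/\alpha$
and $4GJE/\alpha$ are integers and the bundle is equivalent at $(E,k_z)$ to the
ideal string.}

\medskip
{\it Theorem 3. Let two bundles with the same $m$ and $J$ have equal amplitudes,
in the sense of Theorem 1, at three values of $(E,k_z)$. Suppose that the three
points $(E^2,k_z^2)$ are not collinear and that two of the energies have an
irrational ratio. Then the metrics coincide after an identification of the
surfaces and a change of time $t\to t+\lambda(x)$.}

\medskip
The Reply distinguishes thin strings from thick ones, and the theorems apply to
both. Consider first thin strings in vacuum, with $V=X=1$. Then
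$\Omega=k^2\rho$, so the identification in (\ref{equiv}) is an isometry. One
energy therefore fixes the position and mass of every massive string, and fixes
every spin $J_j$ modulo $1/4GE$. The only strings which leave no trace in the
amplitude are massless ones with $4GJ_jE$ an integer. In particular, two or more
massive strings are never transparent, whatever their spins.

Consider next a {\it nonsingular} bundle, meaning that $Z$ is empty and that one
may take $s=2$. Every smooth metric is of this kind. If the bundle is
transparent, then by Theorem 2 we have $\Sigma=\mathbb C$, $\alpha=1/N$ with $N$
an integer, and $\Omega=k^2|\zeta|^{2/N-2}$. This function is locally square
integrable only for $N=1$, so $m=0$. Also $dA=0$ almost everywhere, so
$A=d\lambda$. Hence $J=0$, and the metric is static with time function
$t+\lambda$. Thus {\it a nonsingular bundle with nonzero mass, nonzero spin, or
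a closed timelike curve scatters at every energy, and into every open set of
angles}. Quantization of the energy cannot hide its causality-violating region.

Neither hypothesis of Theorem 3 can simply be dropped. If all the energies are
commensurate, place in flat space two massless thin strings of spins $\pm J'$,
with $4GJ'E$ an integer at each energy. This bundle has closed timelike curves
and is equivalent to flat space at each energy. For $\mu=0$, two measurements
never suffice. The functions $\rho/V^2$, $\rho/X^2$ and $f$ can be varied
independently, and $\Omega$ is linear in the first two. If the resulting
$2\times2$ matrix is invertible, they can compensate any small, smooth,
compactly supported change of $f$. If it is not, they can be varied along its
kernel.

\medskip
We turn to the proofs. Lowering $s$ if necessary, assume $1<s<2$, define $p$ by
$1/s+2/p=1$, and let $p'$ be its conjugate exponent. The letter $c$ denotes
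constants. We often use the fact that $e^{i\tau\psi}\to0$ weak-$*$ in $L^\infty$
as $\tau\to\infty$ if $\psi$ is smooth and real with $d\psi\ne0$ almost
everywhere. This follows by integration by parts against test functions
supported where $d\psi\neq0$.

We need the following classical facts about an open Riemann surface.
\begin{itemize}
\item It has a holomorphic function without critical points \cite{GN}. From now
on $\zeta$ is such a function, and $\partial$, $\bar\partial$ and all integrals
refer to it.
\item It has a Cauchy kernel $C(x,y)$, holomorphic in both variables off the
diagonal, which differs from $1/\pi(\zeta(x)-\zeta(y))$ near the diagonal by a
holomorphic function \cite{BS}. The operator $C$ is a two-sided inverse of
$\bar\partial$ on compactly supported distributions.
\item Divisors of meromorphic functions and periods of holomorphic differentials
can be prescribed, and Runge's approximation theorem holds \cite{For}.
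\item A $\mathbb C$-algebra isomorphism between the holomorphic functions on two
such surfaces is induced by a biholomorphic map \cite{For2}.
\end{itemize}
Let $P$ be holomorphic on $\Sigma$, with simple zeros at $Z$ and no others.

Write $EA=\bar b\,d\zeta+b\,d\bar\zeta$, and $E\,dA=B\,d^2\zeta$ away from $Z$.
With $D=\bar\partial+ib$ and $D^*=-\partial-i\bar b$ we have
\begin{equation}\label{Pauli}
-(\nabla+iEA)^2=4D^*D-B .
\end{equation}
So (\ref{KG}) is the system
\[
Du=\eta,\qquad D^*\eta=qu,\qquad q=(\Omega+B)/4\in L^s_{\rm loc}.
\]
Multiplication by $q$ is locally bounded from $L^p$ to $L^{p'}$. The inequality
$|\nabla|u||\le|(\nabla+iEA)u|$ shows that a solution has $|u|\in H^1_{\rm loc}$,
and hence lies in every $L^t_{\rm loc}$ with $t<\infty$, also near $Z$.

Let $M\subset\Sigma$ be a relatively compact domain with smooth boundary. Put
$\beta_j=4GJ_jE$ and $\gamma_j=\beta_j-\lfloor\beta_j\rfloor\in[0,1)$. Take a
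positive function, smooth away from $Z$ and equal to $|\xi_j|^{\beta_j}$ near
$x_j$. Multiply it by a meromorphic function with divisor
$-\sum\lfloor\beta_j\rfloor x_j$, and call the product $F_0$. The poles cancel
in $ib+\bar\partial F_0/F_0$, which is therefore in $W^{1,s}$. Using $C$, solve
$\bar\partial v=-ib-\bar\partial F_0/F_0$ near $\overline M$, with
$v\in W^{1,t}$ for some $t>2$. Then $F=F_0e^v$ satisfies $DF=0$, has no zeros
away from $Z$, and has $|F|$ comparable to $|\xi_j|^{\gamma_j}$ near $x_j$. In
particular $1/F\in L^2(M)$.

Define on $M$ the kernel $K(x,y)=F(x)C(x,y)/F(y)$. If $|x-y|$ denotes distance
in a smooth metric, the triangle inequality gives
\begin{equation}\label{Kbound}
|K(x,y)|\le\frac{c}{|x-y|}+\sum_j\frac{c}{|x-y|^{1-\gamma_j}\,|y-x_j|^{\gamma_j}} .
\end{equation}
Since $D=F\bar\partial F^{-1}$, we have $DK=1$ and $D^*K^*=1$ away from $Z$. The
next lemma is the basic estimate, and it controls the thin strings wherever they
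lie.

\medskip
{\it Lemma. The operator with kernel $|K|$ is bounded from $L^2$ to $L^p$. If
$|\omega_\tau|=1$ and $\omega_\tau\to0$ weak-$*$, then
$\|K\bar\omega_\tau K^*\|_{L^{p'}\to L^p}\to0$. If
\[
\omega_\tau=(P/\bar P)^n\exp[\pm2i\tau\,{\rm Im}(\zeta-\zeta_0)^2]
\]
with $n$ fixed, this norm is $O(\tau^{-\delta})$ for some $\delta>0$, uniformly
in $\zeta_0\in\mathbb C$.}

\medskip
{\it Proof.} The norm is at most the $L^p(M\times M)$ norm of
\[
I(x,y)=\int_MK(x,y')\,\bar\omega_\tau(y')\,\overline{K(y,y')}\,d^2y' .
\]
Let $d$ be the least distance between two of the points $x,y,x_1,x_2,\dots$. By
(\ref{Kbound}), the integrand is bounded by a finite sum of products of inverse
powers of the distances from $y'$ to these points. In each product the exponents
add up to $2$, and the exponent at any one point is at most
$\max_j(1,2\gamma_j)<2$. The discs of radius $d/2$ about the points therefore
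contribute $O(1)$, and the rest of $M$ contributes $O(1+|\log d|)$. This bound
lies in $L^p(M\times M)$ and applies also to the kernel of $|K||K|^*$, which
proves the first assertion. The second follows by dominated convergence, since
$I\to0$ wherever $d>0$.

For the third, remove with smooth cutoffs the $\epsilon$-neighborhoods of
$x,y,Z,\partial M$ and the set $|\zeta-\zeta_0|<\epsilon$. The area removed is
$O(\epsilon)$, uniformly in $\zeta_0$. The integrand has norm $O(d^{-2})$ in some
$L^t$ with $t>1$, so the removed part contributes $O(d^{-2}\epsilon^{1-1/t})$.
On the rest, one integration by parts gives $O(\tau^{-1}\epsilon^{-c})$. Taking
for $\epsilon$ a small negative power of $\tau$, we get
$|I|\le cd^{-2}\tau^{-\delta'}$ with $\delta'>0$. Combining the two bounds,
\[
|I|^p\le c\,\tau^{-\delta'/2}\,d^{-1}(1+|\log d|)^{p},
\]
and the right side is integrable over $M\times M$. \hfill$\Box$

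\medskip
The Lemma has two uses. For a holomorphic function $w$ depending on $\tau$, put
$\omega=w/\bar w$, $u=wU$ and $\eta=\bar wY$. The system becomes
\[
DU=\bar\omega Y,\qquad D^*Y=\omega qU .
\]
If $\omega\to0$ weak-$*$, the operator $L=K\bar\omega K^*\omega q$ tends to zero
in norm on $L^p$.

The first use is to construct solutions. Let $w=P^ne^{\tau\Phi}$, with $n\ge1$
and $\Phi$ nonconstant and holomorphic on $\Sigma$. For $a$ holomorphic on
$\Sigma$, take
\[
(U_0,Y_0)=(aF,\,0)\quad\mbox{(first kind)},\qquad
(U_0,Y_0)=(0,\,\bar a/\bar F)\quad\mbox{(second kind)},
\]
and set, for large $\tau$,
\begin{equation}\label{series}
U=\sum_{i\ge0}L^i(U_0+K\bar\omega Y_0),\qquad Y=Y_0+K^*\omega qU .
\end{equation}
Then $U=U_0+K\bar\omega Y$, so the system holds. By dominated convergence,
$K\bar\omega Y_0\to0$ in $L^p$ and $K^*\omega qU_0\to0$ in $L^2$. Hence
\begin{equation}\label{limits}
U\to U_0\ \mbox{ in }L^p,\qquad Y\to Y_0\ \mbox{ in }L^2 .
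\end{equation}
These $u$ are solutions in our sense. Away from $Z$ we have
$\bar\partial u=\eta-ibu\in L^2_{\rm loc}$, so $u\in H^1_{\rm loc}$ there. Let
$\chi\in C_c^\infty(M)$, and let $\chi_\epsilon$ cut out the $\epsilon$-discs
about $Z$, with $|\nabla\chi_\epsilon|\le c/|P|$. For $v=\chi\chi_\epsilon u$,
Eq.~(\ref{Pauli}) gives
\[
\int|(\nabla+iEA)v|^2=4\int|Dv|^2-\int B|v|^2 .
\]
This stays bounded as $\epsilon\to0$, because $u/P\in L^p$ and $\eta\in L^2$.

The second use is to bound an arbitrary solution $u$ on $M$. Let $w$ have no
zeros in $M$, and let $\chi\in C_c^\infty(M)$. The functions $\chi U/F$ and
$\bar F\chi Y$ are in $L^2$. Their $\bar\partial$ and $\partial$ derivatives,
respectively, computed away from $Z$, are in $L^1$. These derivatives acquire no
terms supported on $Z$, since $\nabla\chi_\epsilon\to0$ weakly in $L^2$. The
Cauchy formula therefore gives
\[
\chi U=K(\bar\omega\chi Y+U\bar\partial\chi),\qquad
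\chi Y=K^*(\omega q\chi U-Y\partial\chi).
\]
As soon as $\|L\|\le1/2$, it follows that
\begin{equation}\label{apriori}
\|\chi u/w\|_p\le c\,\big\|(|u|+|\eta|)\,|\nabla\chi|/|w|\big\|_2 .
\end{equation}
The same argument applies on a coordinate disc $|\xi|<1$ away from $Z$, with
$w=\xi^n$, if $u$ vanishes near the center. Letting $n\to\infty$ then shows that
$u$ vanishes on the disc. So a solution which vanishes on an open subset of a
connected domain vanishes identically.

We can now justify (\ref{partial}). Fix $R'>R>R_0$. Let $\Lambda$ multiply
$e^{il\varphi}$ by $\Lambda_l=kH'_{\nu_l}(kR)/H_{\nu_l}(kR)$. Then
${\rm Im}\,\Lambda_l>0$, and $\Lambda_l\sim-\nu_l/R$ for large $|l|$. Consider
(\ref{KG}) inside the circle $r=R$, with $(\partial_r-\Lambda)u$ prescribed in
$H^{-1/2}$ on that circle.

Functions vanishing near $Z$ are dense in the space of finite energy, by
truncation and logarithmic cutoffs. This space embeds compactly in $L^p$, by
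Rellich's theorem away from $Z$ and the $L^t$ bounds above. The form of the
boundary problem is thus coercive up to a compact term. For zero data, its
imaginary part gives $u=0$ at $r=R$. Then $\partial_ru=0$ there as well, and
$u=0$ by unique continuation. By the Fredholm alternative the problem is
uniquely solvable, and the map from the data to $u|_{r=R}$ is bounded into
$H^{1/2}$.

By the Wronskian relation, (\ref{partial}) corresponds to the data
$-2ie^{il\varphi}/\pi RH_{\nu_l}(kR)$. Since $J_\nu(kR)H_\nu(kR)$ is bounded in
$\nu$, we obtain
\[
|T_{nl}|\le c\,|H_{\nu_n}(kR)H_{\nu_l}(kR)|^{-1}.
\]
Now $|H_\nu(kR)|\sim\pi^{-1}\Gamma(\nu)(2/kR)^\nu$ grows faster than any
exponential. Hence {\it $S-S_0$ is an entire function of $\varphi$ and
$\varphi'$}.

\medskip
{\it Proof of Theorem 1.} Equation (\ref{KG}) and our class of solutions are
invariant under conformal maps and gauge transformations, so equivalent bundles
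have the same amplitude.

Conversely, suppose that the amplitudes agree on an open set. Their difference
is entire, so the matrices $T$ agree. The two boundary problems then give the
same $u|_{r=R}$ for each datum $e^{il\varphi}$, and by continuity for all data.
Let $M_1$ and $M_2$ be the parts of the two surfaces inside $r=R'$, and call
$R<r<R'$ the {\it ring}. Gluing along $r=R$, we conclude that every solution on
$M_1$ coincides in the ring with a solution on $M_2$, and conversely. Below,
$\chi$ is a cutoff equal to $1$ inside and near $r=R$, radial in the ring, and
zero near $r=R'$.

We first identify the surfaces, following the strategy of \cite{CLT}. Let $\Phi$
be nonconstant and holomorphic on $\Sigma_1$, and put $\psi_1={\rm Re}\,\Phi$.
Let $\psi_2$ be the harmonic function on $M_2$ which equals $\psi_1$ at $r=R'$.
It is not constant. Choose holomorphic differentials $\sigma_i$ on $\Sigma_2$
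with periods $2\pi i\delta_{ij}$ over a basis of $H_1(M_2,\mathbb Z)$. The
periods of $2\partial\psi_2\,d\zeta$ are imaginary, so for suitable
$t_i(\tau)\in[0,1)$ the function
\[
w=\exp\int\Big(2\tau\,\partial\psi_2\,d\zeta+\sum_it_i\sigma_i\Big)
\]
is single-valued and holomorphic on $M_2$. Normalize it so that
$\log|w|=\tau\psi_2+O(1)$. Locally, $w/\bar w$ is $e^{2i\tau\psi_2^*}$, with
$\psi_2^*$ a harmonic conjugate, times a factor bounded in $C^1$. Hence
$w/\bar w\to0$ weak-$*$.

Take the solution $Pe^{\tau\Phi}U$ of the first kind on $M_1$, with $a=1$.
Transfer it to $M_2$ and apply (\ref{apriori}) with the weight $w$ just
constructed. By (\ref{limits}), for any closed disc $\mathcal D$ in the ring on
which $\chi=1$,
\[
\exp\Big[\tau\min_{\mathcal D}(\psi_1-\psi_2)\Big]\le
c\,\exp\Big[\tau\max_{{\rm supp}\nabla\chi}(\psi_1-\psi_2)\Big],
\]
with $c$ independent of $\tau$. Let $\tau\to\infty$, then move the support of
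$\nabla\chi$ toward $r=R'$ and shrink $\mathcal D$ to a point. This gives
$\psi_1\le\psi_2$ in the ring. Replacing $\Phi$ by $-\Phi$ gives equality.

The same holds for $i\Phi$, so $\Phi$ extends from the ring to a complex
harmonic function on $M_2$. The $\bar\partial$ derivative of the extension is
antiholomorphic and vanishes in the ring, so the extension is holomorphic. By
symmetry, agreement on $r>R$ defines an isomorphism between the algebras of
holomorphic functions on $\Sigma_1$ and $\Sigma_2$. It is induced by a
biholomorphic map. This map is the identity on $r>R$, because holomorphic
functions separate points. From now on the two bundles share $\Sigma$, $M$,
$\zeta$, $s$, $Z=Z_1\cup Z_2$ and $P$. Some of the $J_j$ may be zero.

We next construct $g$. Suppose that $g$ is continuous, nonzero and locally $H^1$
away from $Z$, and that $D_1g=gD_2$ as operators. For solutions $u_1,u_2$ of the
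two equations, the product rule gives, away from $Z$,
\begin{multline}\label{Green}
\bar\partial(g^{-1}u_1\bar\eta_2)-\partial(\bar g\,\eta_1\bar u_2)\\
=(g^{-1}-\bar g)\,\eta_1\bar\eta_2+(\bar gq_1-g^{-1}q_2)\,u_1\bar u_2 .
\end{multline}
The rule applies because there $u_i\in H^1_{\rm loc}$ and, by the equation,
$\eta_i\in W^{1,t}_{\rm loc}$ for some $t>1$. We claim that, whenever $u_2$ is
one of the solutions (\ref{series}),
\begin{equation}\label{flux}
\int(u_1\bar\eta_2\,\bar\partial\chi-\eta_1\bar u_2\,\partial\chi)=0 .
\end{equation}
Only values in the ring occur here, so we may replace $u_1$ by a solution of the
second equation. Then (\ref{Green}) holds with $g=1$ and zero right side.
Integrate it against $\chi\chi_\epsilon$. The terms with $\nabla\chi_\epsilon$
tend to zero, since $u_2/P$ and $\eta_2/\bar P$ are in $L^2$. This proves
(\ref{flux}).

Take $u_1$ of the first kind with $w=Pe^{\tau\zeta}$, and $u_2$ of the second
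kind with $w=Pe^{-\tau\zeta}$ and $a=1$. By (\ref{limits}), the limit of
(\ref{flux}) is
\[
\int aQ\,\bar\partial\chi=0,\qquad Q=P^2F_1/F_2,
\]
for every $a$ holomorphic on $\Sigma$. The function $Q$ is holomorphic in the
ring, where $D_1=D_2$. By Runge's theorem we may take $a=C(x,\cdot)$ with
$x\notin\overline M$. So $C(Q\bar\partial\chi)$ vanishes outside $\overline M$,
and by analytic continuation also near $r=R'$. Thus
$(1-\chi)Q+C(Q\bar\partial\chi)$ is a holomorphic extension of $Q$ from the ring
to $M$.

In the same way $P^2F_2/F_1$ extends, and the product of the two extensions is
$P^4$. Hence $F_1/F_2$ extends from the ring to a meromorphic function $\Theta$
whose zeros and poles all lie in $Z$. Put
\[
g=F_1/(\Theta F_2).
\]
Then $D_1g=gD_2$, and $g=1$ in the ring. Moreover $|P|^{2n-1}|g|^{\pm1}$ is
bounded for some $n\ge1$, which we fix.

It remains to prove that $|g|=1$ and $q_1=q_2$. We use Bukhgeim's quadratic
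phase \cite{Buk} and average over its center in every Born term, as in
\cite{CW}. Take solutions (\ref{series}) with
\[
w_1=P^ne^{\tau(\zeta-\zeta_0)^2},\qquad w_2=P^ne^{-\tau(\zeta-\zeta_0)^2},
\]
and put $\mathcal E=\exp[2i\tau\,{\rm Im}(\zeta-\zeta_0)^2]$. Integrate
(\ref{Green}) against $\chi\chi_\epsilon$. The terms with $\nabla\chi_\epsilon$
tend to zero by the choice of $n$, and those with $\nabla\chi$ vanish by
(\ref{flux}). We obtain
\begin{equation}\label{ident}
\int_M\big(c_1\bar{\mathcal E}\,Y_1\bar Y_2+c_2\,\mathcal E\,U_1\bar U_2\big)=0,
\end{equation}
where
\[
c_1=|P|^{2n}(g^{-1}-\bar g)\in L^\infty,\qquad
c_2=|P|^{2n}(\bar gq_1-g^{-1}q_2)\in L^s
\]
both vanish in the ring. Multiply (\ref{ident}) by
$(2\tau/\pi)e^{-|\zeta_0|^2}$ and integrate over $\zeta_0\in\mathbb C$. By the
Lemma, $\|L\|=O(\tau^{-\delta})$ for both equations, uniformly in $\zeta_0$. We
may therefore cut the series (\ref{series}) at a fixed order greater than
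$1/\delta$, with an error that tends to zero.

Let both solutions be of the first kind. Each term of $U_1$ or $\bar U_2$
contains equally many factors $\mathcal E$ and $\bar{\mathcal E}$. Each term of
$Y_1$ or $\bar Y_2$ contains one extra $\mathcal E$. So each of the finitely
many remaining terms of (\ref{ident}) has the form
\[
\int_{M^\ell}\mathcal G(y_1,\dots,y_\ell)\,
\exp\Big[2i\tau\,{\rm Im}\sum_{j=1}^\ell\varepsilon_j(\zeta_j-\zeta_0)^2\Big],
\]
with $\zeta_j=\zeta(y_j)$, $\varepsilon_j=\pm1$ and $\sum\varepsilon_j=1$. The
function $\mathcal G$ does not depend on $\tau$ or $\zeta_0$. It is integrable,
because the maps $|K|:L^2\to L^p$, $|q_i|,|c_2|:L^p\to L^{p'}$ and
$|K|^*:L^{p'}\to L^2$ are bounded. With $\hat\zeta=\sum\varepsilon_j\zeta_j$,
\[
\sum\varepsilon_j(\zeta_j-\zeta_0)^2=(\zeta_0-\hat\zeta)^2+
\Big(\sum\varepsilon_j\zeta_j^2-\hat\zeta^2\Big).
\]
Convolution with $(2\tau/\pi)\exp(2i\tau\,{\rm Im}\,\zeta_0^2)$ is a Fourier
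multiplier of modulus one which tends pointwise to $1$. The integration over
$\zeta_0$ therefore produces the factor $e^{-|\hat\zeta|^2}+o(1)$, uniformly in
$\hat\zeta$.

If $\ell>1$, the quadratic form in the last bracket is nonzero, since it
contains the term $-2\varepsilon_1\varepsilon_2\zeta_1\zeta_2$. Its imaginary
part has nonzero gradient almost everywhere, so the integral tends to zero. Only
the term with $\ell=1$ survives, and it gives
\[
\int_Mc_2\,e^{-|\zeta|^2}F_1\bar F_2\;a_1\bar a_2=0
\]
for all holomorphic $a_1,a_2$. By the Stone-Weierstrass theorem the products
$a_1\bar a_2$ span a dense subspace of the continuous functions on
$\overline M$. Hence $c_2=0$.

Now let both solutions be of the second kind. Only the first term of
(\ref{ident}) is left. Each term of $Y_1$ or $\bar Y_2$ contains equally many
factors $\mathcal E$ and $\bar{\mathcal E}$, so the signs add up to $-1$. The
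complex conjugate of the preceding argument gives
\[
\int_Mc_1\,e^{-|\zeta|^2}(\bar F_1F_2)^{-1}\,\bar a_1a_2=0,
\]
and so $c_1=0$. Thus $|g|=1$ and $q_1=q_2$. For $|g|=1$, the relation
$D_1g=gD_2$ and its complex conjugate give $E(A_2-A_1)=-ig^{-1}dg$. It follows
that $B_1=B_2$, and finally that $\Omega_1=\Omega_2$. \hfill$\Box$

\medskip
{\it Proof of Theorem 2.} If the bundle is transparent, the meromorphic function
(\ref{S0}) equals the entire function $S_0-S$ on an open set of real angles. It
therefore has no poles. The poles of its two terms must coincide, so $1/\alpha$
is an integer. Their residues must cancel, so $\sin(\pi\gamma/\alpha)=0$, which
now means that $\beta/\alpha$ is an integer. Under these two conditions
(\ref{S0}) vanishes identically, and transparency is equivalent to $T=0$. By
Theorem 1, $T=0$ is the same as equivalence to the ideal string.
\hfill$\Box$

\medskip
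{\it Proof of Theorem 3.} The three identifications given by Theorem 1 are
holomorphic and agree for large $r$, so they coincide. Since the three points
are not collinear, (\ref{KG}) shows that the two bundles have the same
\[
\rho/V^2,\qquad \rho/X^2,\qquad Q_0=\mu^2\rho+\Delta f/f .
\]
They then have the same $Q_1=\rho/f^2$, which is the geometric mean of the first
two. Both $f_1$ and $f_2$ solve $\Delta f=Q_0f-\mu^2Q_1f^3$. Their difference
solves a linear equation of the form (\ref{KG}), with $A=0$ and a potential in
$L^s_{\rm loc}$, and vanishes for large $r$. By unique continuation $f_1=f_2$,
and so $\rho$, $V$ and $X$ agree. Finally, $A_2-A_1$ is closed away from $Z$.
For the two incommensurate energies $E,E'$, its periods lie in
$(2\pi/E)\mathbb Z\cap(2\pi/E')\mathbb Z=\{0\}$. It is therefore exact.
\hfill$\Box$

\medskip
{\it Note on earlier work}.

The amplitude (\ref{S0}) is not new. After \cite{Maz}, scattering on the cone
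and the spinning cone was worked out in \cite{Th,DJ,dSJ}, and the absence of
diffraction by a cone of angle $2\pi/N$ is the classical method of images.
Axially symmetric cores of magnetic strings are treated in \cite{SV}, and
time-dependent waves around the ideal spinning string in \cite{MW}. Transparency
at one energy for potentials in the plane was studied by Grinevich and Novikov
\cite{GrN}. Eskin \cite{Esk} treats inverse Aharonov-Bohm problems with the flux
hidden in given obstacles, and stationary metrics with time-dependent boundary
data. Cone points of asymptotically hyperbolic surfaces are recovered from a
generalized scattering matrix in \cite{IKL}.

The results closest to Theorem 1 belong to the Calder\'on problem. Guillarmou
and Tzou \cite{GT} recover a connection and a potential, without poles, on a
given surface. The first-order system and the holomorphic extension of $F_1/F_2$
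used above come from their work, and a scattering version for Euclidean ends is
in \cite{PT}. General operators with regular coefficients on a given planar
domain are treated in \cite{IUY}. C\^arstea, Liimatainen and Tzou \cite{CLT}
recover an unknown smooth surface with a smooth potential and no connection.
C\^arstea and Wang \cite{CW}, and independently Feizmohammadi \cite{Fei},
recover complex potentials in $L^s$ for every $s>1$, on a given planar domain
with no connection. This improved the range $s>4/3$ of \cite{BTW}. The
simultaneous recovery of manifold, connection and potential in \cite{CFKU}
concerns smooth coefficients in dimension three or more.

None of these theorems covers thin spinning strings at unknown positions, where
$A$ is not square integrable. What is added here is the simultaneous recovery of
the surface, a connection with unknown Aharonov-Bohm poles, and a real $L^s$
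potential for any $s>1$. The Lemma makes this possible, and Theorems 2 and 3 are
the consequences for strings. We have assumed throughout that $\partial_t$ is
timelike, so ergoregions are excluded. Theorems 1 and 3 use the phase of the
amplitude, while Theorem 2 uses only the cross section. All three concern exact
data, and no stability estimate is claimed.

\end{document}
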